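\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathscr{A}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Exact criteria for the preservation\\ of log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A triangle $\{a(n,k)\}$ is double PLC if $z_n=\sum_k a(n,k)x_ky_{n-k}$ is log-concave
whenever $\{x_k\}$ and $\{y_k\}$ are, and PLC if this holds for $y_k\equiv1$.
Wang and Yeh gave sufficient conditions for these properties and asked for a characterization.
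Using discrete localization, we characterize both properties by the nonnegativity of
explicit polynomials in one variable, and we prove that none of the polynomials can be omitted.
Our main result is that one polynomial per row suffices
when $\{a(n,k)\}$ and $\{a(n,n-k)\}$ are totally positive of order three:
such a triangle is double PLC if and only if $\sum_k a(n,k)p^k$ is log-concave in $n$ for every $p>0$.
The order three is best possible.
As applications, we extend the convolution theorems of Walkup and Liggett, with sharp constants,
to all PF$_3$ reference sequences, and we determine the best constant
for the convolution of two strongly log-concave sequences.
\end{abstract}

\section{Introduction}
\hspace*{\parindent}
Throughout this paper, a sequence $\{x_k\}$ of nonnegative numbers is called {\it log-concave}
if $x_{k-1}x_{k+1}\le x_k^2$ for all $k$ and it has no internal zeros,
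that is, its support is an interval of integers.
Finite and one-sided sequences are extended to $\mathbb{Z}$ by zeros.
A matrix is TP$_m$ if its minors of order at most $m$ are nonnegative,
and $\{x_k\}$ is PF$_m$ if the matrix $(x_{i-j})$ is TP$_m$.
Log-concavity is the same as PF$_2$, so it survives pointwise limits.
Background can be found in \cite{Bre89,Kar68,Sta89}.

A triangle $\{a(n,k)\}_{0\le k\le n}$ of nonnegative numbers, also extended by zeros,
gives rise to the weighted convolution
\begin{equation}\label{conv}
z_n=\sum_{k=0}^n a(n,k)x_ky_{n-k},\quad n\ge0.
\end{equation}
Following Wang and Yeh~\cite{WY07}, we call the triangle {\it double PLC}
if $\{z_n\}$ is log-concave for all log-concave $\{x_k\}$ and $\{y_k\}$,
and {\it PLC} if this is required only for $y_k\equiv1$.
The constant triangle is the classical example.
Walkup~\cite{Wal76} proved that the Pascal triangle is double PLC,
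and Liggett~\cite{Lig97} proved the same for the hypergeometric triangles
that govern the convolution of ultra-log-concave sequences.
Other proofs of Liggett's theorem appear in \cite{Gur09,KN11}.

The main theorems of \cite{WY07} give a general sufficient condition. Put
$$\A_r(n;p)=\sum_{k\ge r}a(n,k)p^k,\qquad \A(n;p)=\A_0(n;p),\qquad a^*(n,k)=a(n,n-k).$$
The triangle is {\it LC-positive} if all the polynomials
\begin{equation}\label{lcpos}
\A_r^2(n;p)-\A_r(n-1;p)\A_r(n+1;p)
\end{equation}
have nonnegative coefficients, and {\it double LC-positive} if $\{a^*(n,k)\}$ is LC-positive as well.
Wang and Yeh derived the PLC property from the first condition
and the double PLC property from the second \cite[Theorems 2.3 and 2.5]{WY07},
and they closed their paper by asking for a necessary and sufficient condition.
Their method was extended to wider arrays by Ahmia and Belbachir~\cite{AB20}.
For recent work on particular kernels and on the log-convex analogue, see \cite{LM26} and \cite{LP26} respectively.

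The closest later work is that of Marsiglietti and Melbourne~\cite{MM24},
who found a discrete form of the localization method of Kannan, Lov\'asz and Simonovits~\cite{KLS95}.
Their four function theorem reduces an inequality such as $z_{n-1}z_{n+1}\le z_n^2$
to sequences that are geometric on an interval and zero outside it.
They applied this to ordinary convolution relative to a reference measure,
and reproved Walkup's theorem by treating the resulting truncated sums directly.
The two examples below show why one wants to go beyond LC-positivity,
and why truncation cannot simply be ignored.

\begin{ex}\label{ex-nar}
Divide each row of the Narayana triangle by its sum.
The first three rows become $(1)$, $(\frac12,\frac12)$, $(\frac15,\frac35,\frac15)$, and
$$\A^2(1;p)-\A(0;p)\A(2;p)=(1-p)^2/20.$$
So this triangle is not LC-positive, although it is double PLC by Theorem~\ref{thm-geg} below.
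The obstruction is typical of sharp inequalities:
a nonzero polynomial with nonnegative coefficients has no positive zero.
\end{ex}

\begin{ex}\label{ex-tp2}
Let $a(n,k)=c_n\alpha_k\beta_{n-k}$, where $\alpha=(1,1,1)$, $\beta=(1,2,1)$ and $c=(1,1,1,\frac32)$.
Since $\beta$ is PF$_3$ and $\alpha$ is PF$_2$,
the matrix $\{a(n,k)\}$ is TP$_3$ and $\{a^*(n,k)\}$ is TP$_2$.
The sequence $\{\A(n;p)\}_{n\ge0}$ is
$$1,\quad 2+p,\quad (1+p)^2,\quad \tfrac32p(1+2p),\quad 0,\quad 0,\quad\ldots.$$
It is log-concave for every $p>0$,
because $p\le\frac14(1+p)^2$ and $(2+p)(1+2p)\le\frac94(1+p)^2$.
But the column $\{a^*(n,1)\}_{n\ge1}$ begins with $2,2,3$.
Hence $\{a^*(n,k)\}$ is not PLC, and neither triangle is double PLC.
\end{ex}

Call a triangle {\it double TP$_3$} if both matrices $\{a(n,k)\}$ and $\{a^*(n,k)\}$ are TP$_3$.

This paper has three aims.
The first is to answer the question of Wang and Yeh for arbitrary triangles.
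Apart from a condition on zero entries, the PLC and double PLC properties amount to the
nonnegativity for $p>0$ of $\binom{n+1}2$ and $2n^2-2n+1$ polynomials, respectively, for each $n$
(Theorem~\ref{thm1}).
This much follows quickly from localization.
We then prove that no polynomial in either list is redundant (Theorem~\ref{thm-irr}).

The second and principal aim is to remove truncation altogether.
We show that {\it a double TP$_3$ triangle is double PLC if and only if
$\{\A(n;p)\}_{n\ge0}$ is log-concave for every $p>0$} (Theorem~\ref{thm2}).
By Example~\ref{ex-tp2}, neither of the two TP$_3$ hypotheses can be weakened to TP$_2$.

The third is to obtain sharp convolution inequalities.
These include a Liggett theorem for arbitrary PF$_3$ reference sequences (Theorem~\ref{thm-lig})
and the best constant, a quotient of theta functions,
for strongly log-concave sequences (Theorem~\ref{thm-theta}).

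\section{Theorems}
\hspace*{\parindent}
We begin with localization.
A {\it geometric segment} is a sequence equal to $cp^k$ on a nonempty finite interval
and to zero elsewhere, where $c,p>0$.
The next lemma is a form of the extreme point theorem of Marsiglietti and Melbourne \cite[Section~2]{MM24},
and we include their argument for completeness.

\begin{lem}\label{local}
Let $x$ be a log-concave sequence of finite support and $\Lambda$ a linear functional with $\Lambda(x)=0$.
Then $x$ is a finite sum of geometric segments $\xi$, each satisfying $\Lambda(\xi)=0$.
\end{lem}
\begin{proof}
Assume $x\ne0$. Let $K$ be the set of log-concave sequences $\xi$ supported in the support of $x$
with $\sum_k\xi_k=1$ and $\Lambda(\xi)=0$.
It is compact, so each point of its convex hull is a finite convex combination of extreme points,
and these lie in $K$.
It suffices to show that an extreme point $\xi$ is a geometric segment.

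Fix $m$ with $\xi_m>0$. For $p>0$ put
$L_k=\frac12\xi_mp^{k-m}$, $\xi'=\min(\xi,L)$ and $\xi''=\xi-\xi'$.
Clearly $\xi'$ is log-concave.
So is $\xi''$: its support $\{k:\xi_k/L_k>1\}$ is an interval,
and at interior points of this interval the Cauchy--Schwarz inequality gives
$$\sqrt{\xi''_{k-1}\xi''_{k+1}}+L_k\le\sqrt{\xi_{k-1}\xi_{k+1}}\le\xi_k.$$
Define $\xi'$ and $\xi''$ for $p=0$ and $p=\infty$ by taking limits.
The two limits of $\xi'$ add up to $\xi$, so $\Lambda(\xi')$ takes opposite values at $p=0$ and $p=\infty$.
Hence $\Lambda(\xi')=\Lambda(\xi'')=0$ for some $p\in[0,\infty]$.
By extremality $\xi'$ is proportional to $\xi$, and the $m$th entry shows that $\xi'=\xi/2$.
Thus $\xi=2L$ on its support if $0<p<\infty$, and $\xi$ is supported at $m$ otherwise.
\end{proof}

The inequality $z_{n-1}z_{n+1}\le z_n^2$ involves only the three rows
\begin{equation}\label{rows}
f_k=a(n-1,k),\qquad g_k=a(n,k),\qquad h_k=a(n+1,k).
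\end{equation}
By a {\it triple} we mean any three nonnegative sequences $f,g,h$ on $\mathbb{Z}$ of finite support.
Define $Z(x,y)=(Z_-,Z_0,Z_+)$ by
$$Z_-=\sum_kf_kx_ky_{k+1},\qquad Z_0=\sum_kg_kx_ky_k,\qquad Z_+=\sum_kh_kx_ky_{k-1}.$$
After $y_{n-k}$ is renamed $y_k$, which does not affect log-concavity, our inequality reads
\begin{equation}\label{goal}
Z_-Z_+\le Z_0^2.
\end{equation}
We write $\one$ for the constant sequence $1$ and $\one_I$ for the indicator of an interval $I$.

A {\it window} is a symbol $W=(r,\ep;s,\delta)$ with integers $r\le s$ and $\ep,\delta\in\{0,1\}$.
Its {\it base} is $[r,s]$. It is {\it pure} if $\ep=\delta$ and {\it mixed} otherwise. Put
$$F_W(p)=\sum_{k=r-\ep}^{s-\delta}f_kp^k,\qquad
G_W(p)=\sum_{k=r}^{s}g_kp^k,\qquad
H_W(p)=\sum_{k=r+\ep}^{s+\delta}h_kp^k.$$
Let $\Delta_W=G_W^2-F_WH_W$, and let $\rho_W=F_WH_W/G_W^2$ when $G_W\ne0$.
We say that $W$ {\it passes} if $\Delta_W(p)\ge0$ for all $p>0$, and that it {\it fails} otherwise.
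The corresponding sums over all $k$ are denoted by $F,G,H$.
There are two useful symmetries of triples and windows:
\begin{align}
(f_k,g_k,h_k)&\mapsto(h_{-k},g_{-k},f_{-k}),& W&\mapsto(-s,\delta;-r,\ep),\label{s1}\\
(f_k,g_k,h_k)&\mapsto(f_{-k-1},g_{-k},h_{-k+1}),& W&\mapsto(-s,1-\delta;-r,1-\ep).\label{s2}
\end{align}
Each replaces $G_W(p)$ and $F_W(p)H_W(p)$ by their values at $1/p$.
Up to a translation, (\ref{s2}) is the passage from $a(n,k)$ to $a^*(n,k)$.

\begin{lem}\label{windows}
For any triple, the following hold.
\begin{enumerate}
\item[(i)] Inequality (\ref{goal}) is valid for all log-concave $x$ and $y$ if and only if all windows pass.
\item[(ii)] It is valid for all log-concave $x$ and $y=\one$ if and only if all windows $(r,0;s,0)$ pass.
\end{enumerate}
\end{lem}
\begin{proof}
(i)\quad
Given $W$, choose intervals $I$ and $J$ as follows.
Make $r$ the left endpoint of $I$ if $\ep=0$, and of $J$ if $\ep=1$.
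Assign the right endpoint $s$ in the same way according to $\delta$,
and let the remaining endpoints be infinite.
For $x_k=p^k\one_I(k)$ and $y=\one_J$ we have $Z(x,y)=(F_W,G_W,H_W)(p)$.
This proves necessity.

Conversely, let all windows pass.
Consider first $x_k=p_1^k\one_I(k)$ and $y_k=p_2^k\one_J(k)$ with $I,J$ finite.
If $I\cap J$ is empty, then $I$ misses $J-1$ or $J+1$, and $Z_-Z_+=0$.
Otherwise write $I\cap J=[r,s]$, and let $W$ be the window on this base with
$\ep=0$ exactly when $r=\min I$, and $\delta=0$ exactly when $s=\max I$.
With $p=p_1p_2$ we have $Z_0=G_W(p)$ and $Z_-Z_+\le F_W(p)H_W(p)$.
So (\ref{goal}) holds for geometric segments.

For general $x$ and $y$ we may assume that the supports are finite and that $Z_-Z_+>0$.
Choose $\la>0$ with $\la Z_-=\la^{-1}Z_+$.
Apply Lemma~\ref{local} to $x$, and then, for each resulting segment, to $y$.
This writes $Z(x,y)$ as a finite sum of vectors $Z(\xi,\eta)$,
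where $\xi,\eta$ are geometric segments and $\la Z_-(\xi,\eta)=\la^{-1}Z_+(\xi,\eta)$.
For each summand, (\ref{goal}) says that $\la Z_-(\xi,\eta)\le Z_0(\xi,\eta)$.
Adding gives $\la Z_-\le Z_0$, which is (\ref{goal}).

(ii)\quad The proof is the same, with only $x$ decomposed.
\end{proof}

For $n\ge1$, let $\W_n$ be the set of windows $(r,\ep;s,\delta)$ with $0\le r<s\le n$
such that $\ep=0$ if $r=0$, and $\delta=1$ if $s=n$.
Let $\V_n\subseteq\W_n$ consist of the windows $(r,0;s,0)$ with $0\le r<s<n$
and $(r,0;n,1)$ with $0\le r<n$. Then
$$|\V_n|=\binom{n+1}2,\qquad |\W_n|=2n^2-2n+1.$$
A window in $\W_n$ is always understood to refer to the triple (\ref{rows}).
We now have the general criterion.

\begin{thm}\label{thm1}
Let $\{a(n,k)\}$ be a triangle of nonnegative numbers.
\begin{enumerate}
\item[(i)] It is PLC if and only if all windows in $\V_n$ pass for all $n\ge1$
and, for every interval $I$, the sequence $\{\sum_{k\in I}a(n,k)\}_{n\ge0}$ has no internal zeros.
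\item[(ii)] It is double PLC if and only if all windows in $\W_n$ pass for all $n\ge1$
and, for all intervals $I,J$, the sequence $\{\sum_{k\in I,\,n-k\in J}a(n,k)\}_{n\ge0}$ has no internal zeros.
\end{enumerate}
The conditions on internal zeros are automatic if $a(n,k)>0$ for $0\le k\le n$.
\end{thm}
\begin{proof}
The support of $\{z_n\}$ depends only on the supports of $\{x_k\}_{k\ge0}$ and $\{y_k\}_{k\ge0}$,
and it is their sumset if the triangle is positive.
This accounts for the statements on internal zeros.
The window conditions are necessary by Lemma~\ref{windows};
for (i), note that $(r,0;n,1)$ gives the same polynomials as $(r,0;n+1,0)$.

Suppose that all windows in $\W_n$ pass, and let $W=(r,\ep;s,\delta)$ be arbitrary.
If $s<0$ or $r>n$, then $F_W=0$.
Otherwise replace $(r,\ep)$ by $(0,0)$ when $r\le0$, and $(s,\delta)$ by $(n,1)$ when $s\ge n$.
This leaves $F_W$ and $G_W$ unchanged and does not decrease $H_W$.
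The new window lies in $\W_n$ unless $r=s$.
If $r=s$ and the window is mixed, then $F_WH_W=0$.
The window $(r,0;r,0)$ passes, as we see by letting $p\to0$ for $(r,0;n,1)$,
and $(s,1;s,1)$ passes, as we see by letting $p\to\infty$ for $(0,0;s,1)$.
Hence $W$ passes. If we start from $\ep=\delta=0$, only windows in $\V_n$ are used.
Lemma~\ref{windows} completes the proof.
\end{proof}

\begin{rem}\label{rem-wy}
The inequalities of Wang and Yeh are recovered as follows.
For $2r\le t\le2s$, the coefficient of $p^t$ in $\Delta_W$ is at least that in $\Delta_{W'}$,
where $W'=(r,\ep;t-r,\ep)$ if $t\le r+s$ and $W'=(t-s,\delta;s,\delta)$ otherwise.
Indeed, the products $g_ig_{t-i}$ that occur are the same, and no product $f_ih_{t-i}$ is lost.
The coefficient of $p^t$ in $\Delta_{W'}$ is a coefficient of one of the polynomials (\ref{lcpos}),
formed for $\{a(n,k)\}$ if $W'$ has the type $(\cdot,0;\cdot,0)$ and for $\{a^*(n,k)\}$ if not.
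So for a double LC-positive triangle every $\Delta_W$ has nonnegative coefficients,
and for an LC-positive triangle this is true when $\ep=\delta=0$.
\end{rem}

The lists in Theorem~\ref{thm1} cannot be shortened.

\begin{thm}\label{thm-irr}
For every $n\ge1$ and $W_0\in\W_n$ there is a triangle that satisfies all the conditions of
Theorem~\ref{thm1}~(ii), except that the single window $W_0\in\W_n$ fails.
\end{thm}
\begin{proof}
Let $W_0=(r,\ep;s,\delta)$. We first construct a triple with three properties:
\begin{enumerate}
\item[(a)] $F=F_{W_0}$, $G=G_{W_0}$, $H=H_{W_0}$, and $g_k>0$ on $[r,s]$;
\item[(b)] the set of $p>0$ with $\Delta_{W_0}(p)<0$ is nonempty and bounded away from $0$ and $\infty$;
\item[(c)] the base of any other failing window strictly contains $[r,s]$.
\end{enumerate}
By (\ref{s1}), (\ref{s2}) and translation, we may assume that $W_0=(0,0;m,\delta)$ with $m\ge1$.

If $\delta=0$, take $F=(m+2)p^m$, $G=1+p+\cdots+p^m$ and $H=m+2$.
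Then (a) and (b) are clear.
A window $(r',\ep';s',\delta')$ can fail only if $r'+\ep'\le0$ and $s'-\delta'\ge m$, which gives (c).

If $\delta=1$, take a small $\eta>0$ and
$$F=(1+p)^{m-1},\quad G=(1+p)^m,\quad H=(1+p)^{m+1}+\eta(3p-1-p^{m+1}).$$
Then $\Delta_{W_0}=\eta(1+p)^{m-1}(1-3p+p^{m+1})$ is negative at $p=1$ and nonnegative outside $(\frac13,3)$.
To prove (c), it suffices to show that $W=(r',\ep';s',\delta')$ passes
whenever the interval $R=[r'+\ep',s'+\delta']$ misses $0$ or $m+1$.
Let a superscript $0$ refer to $\eta=0$.
The Pascal triangle is double LC-positive \cite[Example 1.3]{WY07},
so $\Delta^0_W$ has nonnegative coefficients by Remark~\ref{rem-wy}.
We may therefore assume that $1\in R$ and $F_W\ne0$, and then $G_W\neq0$.

If $0\notin R$, the limit of $\rho^0_W$ at $0$ is $0$ or $(m^2-1)/m^2$.
If $m+1\notin R$, its limit at $\infty$ is at most
$$\frac{(m-s')(m+1)}{m(m+1-s')}\quad(\delta'=0,\ 1\le s'\le m)
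\qquad\text{or}\qquad
\frac{s'(m+1)}{m(s'+1)}\quad(\delta'=1,\ s'<m).$$
All these numbers are less than $1$.
In particular $\Delta^0_W\ne0$, so $\rho^0_W<1$ on $(0,\infty)$.
Now $H_W(p)>H^0_W(p)$ forces $p>\frac13$ if $0\in R$, and $p<3$ if $m+1\in R$.
Hence $\rho_W^0$ is bounded away from $1$ on the set where $H_W>H_W^0$,
and this set does not depend on $\eta$.
Since $H_W\le(1+3\eta)H^0_W$, the window $W$ passes for small $\eta$.
Only finitely many distinct polynomials are involved, so (c) follows.

Now change $g_k$ to a large number $N$ for $k\in[0,n]\setminus[r,s]$.
Passing windows still pass, and $W_0$ still fails.
If the base of $W\in\W_n$ strictly contains $[r,s]$, then
$F_WH_W\le F_{W_0}H_{W_0}$ and $G_W\ge G_{W_0}+N\min(p^{r-1},p^{s+1})$.
By (b), such a window passes for large $N$.
Take $f,g,h$ as rows $n-1,n,n+1$ of a triangle whose other rows are zero.
All windows in $\W_{n'}$ with $n'\ne n$ pass trivially.
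Finally, let $I,J$ be intervals of nonnegative integers.
If $n\pm1\in I+J$, then $n\in I+J$.
As row $n$ is positive, no internal zero can occur.
\end{proof}

For $W_0=(0,0;1,0)\in\W_2$ we obtain a triangle that is not PLC
although all the sequences $\{\A_r(n;p)\}_{n\ge r}$ are log-concave.
So the necessary condition of \cite[Remark 1.1]{WY07} is not sufficient.
For $W_0=(1,1;2,0)\in\W_3$, both $\{a(n,k)\}$ and $\{a^*(n,k)\}$ are PLC, but they are not double PLC.

We turn to TP$_3$ triangles, where the situation is much simpler.
For $y=\one$ we can use the classical device of counting the sign changes
of a log-concave sequence minus a geometric one (see \cite{Kar68,KPB61}).
Infinite supports are allowed in the next lemma, for use in Section~3.

\begin{lem}\label{signs}
Let $f,g,h$ be sequences on $\mathbb{Z}$ such that the matrix with columns $C_k=(f_k,g_k,h_k)^T$ is TP$_3$.
Suppose that $F,G,H$ converge and satisfy $FH\le G^2$ for all $p>0$.
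Then (\ref{goal}) holds for $y=\one$ and every log-concave $x$ of finite support.
\end{lem}
\begin{proof}
Suppose that $Z_-Z_+>Z_0^2$.
If $0<\mu<Z_+/Z_-$, then $h_m>\mu f_m$ for some $m$.
By the TP$_2$ property $h_k\ge\mu f_k$ for $k>m$, so $H(p)>\mu F(p)$ for large $p$.
Similarly, if $\mu>Z_+/Z_-$, then $H(p)<\mu F(p)$ for small $p$.
By continuity, $H/F$ takes values arbitrarily close to $Z_+/Z_-$.
We can therefore choose $c,p>0$ with
$$cF(p)<Z_-,\qquad cH(p)<Z_+,\qquad c^2F(p)H(p)>Z_0^2.$$
Then $cG(p)>Z_0$.
With $d_k=x_k-cp^k$, the vector $E=\sum_kd_kC_k$ thus has $E_1>0$, $E_2<0$, $E_3>0$.

Since $\{x_kp^{-k}\}$ is log-concave, the set $\{k:d_k>0\}$ is a nonempty interval.
Let $U,V,U'$ be the sums of $|d_k|C_k$ over the indices to the left of it, in it, and to the right of it.
Then $E=V-U-U'$, and the matrix $(U,V,U')$ is TP$_3$ by multilinearity.
If $m_{ij}\ge0$ is the minor of $(U,U')$ in rows $i$ and $j$, we have
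$$0\le\det(U,V,U')=\det(U,E,U')=-E_1m_{23}+E_2m_{13}-E_3m_{12}.$$
So all $m_{ij}$ vanish, and $S=U+U'$ is a positive multiple of $U$ or of $U'$.
Accordingly $S_1V_2\ge S_2V_1$ or $V_2S_3\ge V_3S_2$.
Both are impossible, because $V_1>S_1$, $S_2>V_2$ and $V_3>S_3$.
\end{proof}

This argument does not extend to general $y$,
since multiplying $a(n,k)$ by $y_{n-k}$ can destroy the TP$_3$ property.
The mixed windows are the difficulty, and we treat them by examining a worst one.

\begin{prop}\label{main}
Let $f,g,h$ be a triple such that the following two matrices are TP$_3$:
the one with columns $C_k=(f_k,g_k,h_k)^T$ in increasing order of $k$,
and the one with columns $D_k=(f_{k-1},g_k,h_{k+1})^T$ in decreasing order of $k$.
If $FH\le G^2$ for all $p>0$, then (\ref{goal}) holds for all log-concave $x$ and $y$.
\end{prop}
\begin{proof}
The hypotheses are invariant under (\ref{s1}) and (\ref{s2}).
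Hence all pure windows pass, by Lemma~\ref{signs}.
In view of Lemma~\ref{windows}, we assume that some mixed window fails and seek a contradiction.

\medskip\noindent{\it Step 1. A worst window.}
Let $W=(r,\ep;s,\delta)$ be mixed, and let $f_ih_jp^{i+j}$ be a term in the expansion of $F_WH_W$.
The same term occurs for the pure window
$$(j,0;i,0)\ \text{ if } j\le i,\qquad (i,0;j,0)\ \text{ if } j=i+1,\qquad
(i+1,1;j-1,1)\ \text{ if } j\ge i+2.$$
In each case the base lies in $[r,s]$; in the second case this uses that $W$ is mixed.
Thus $f_ih_jp^{i+j}\le G_W^2(p)$ for all $p>0$.
The lowest and highest monomials of $F_WH_W$ are single terms of this kind.
So if $W$ fails, then $G_W\ne0$, the limits of $\rho_W$ at $0$ and $\infty$ are at most $1$,
and $\rho_W$ attains its maximum.
Only finitely many windows fail:
if $r$ is far to the left or $s$ is far to the right, then $W$ has the same polynomials as a pure window.

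Let $M>1$ be the maximum of $\rho_W(p)$ over all failing $W$ and all $p>0$.
Among the pairs $(W,p)$ attaining it, choose one with $s-r$ as large as possible.
By (\ref{s1}) we may assume that $W=(r,1;s,0)$, and $r<s$ because $H_W\ne0$.
Replace $f_k,g_k,h_k$ by $f_kp^k/F_W(p)$, $g_kp^k/G_W(p)$, $h_kp^k/H_W(p)$.
This only rescales rows and columns of the two matrices, so they remain TP$_3$. We now have
\begin{equation}\label{norm}
\sum_{k=r-1}^sf_k=\sum_{k=r}^sg_k=\sum_{k=r+1}^sh_k=1,
\end{equation}
together with the following properties:
\begin{enumerate}
\item[(A)] all windows pass;
\item[(B)] $MF_{W'}H_{W'}\le G_{W'}^2$ on $(0,\infty)$ for every pure window $W'$;
\item[(C)] no window $W'$ with a longer base than $W$ has $F_{W'}H_{W'}=G_{W'}^2>0$ at a point of $(0,\infty)$.
\end{enumerate}
By Lemma~\ref{windows}, (A) gives (\ref{goal}) for all log-concave $x$ and $y$, while (B) gives
\begin{equation}\label{strict}
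MZ_-(x,\one)Z_+(x,\one)\le Z_0^2(x,\one)\quad\text{for all log-concave }x.
\end{equation}

\medskip\noindent{\it Step 2. Moving the right end.}
Put $\ell_k=f_k-2g_k+h_k$ and $y=\one_{[r,\infty)}$.
Let $x$ equal $1$ on $[r-1,s-1]$, $1-t$ at $s$, $t'$ at $s+1$, and $0$ elsewhere.
For small $t,t'\ge0$ this sequence is log-concave, and
$$Z(x,y)^T=(1,1,1)^T-tC_s+t'C_{s+1}.$$
The terms of first order in (\ref{goal}) give
\begin{equation}\label{first}
\ell_s\ge0\ge\ell_{s+1}.
\end{equation}
By (C) we have $C_{s+1}\ne0$, and so $g_{s+1}>0$ by (\ref{first}).

We claim that $C_{s+1}$ is not a multiple of $C_s$.
Otherwise $Z(x,y)=(1,1,1)$ for suitable small $t,t'>0$.
By Lemma~\ref{local}, $x$ is then a sum of geometric segments $\xi$ with $Z_-(\xi,y)=Z_+(\xi,y)$.
Each has $Z_-(\xi,y)\le Z_0(\xi,y)$ by (\ref{goal}), and summing shows that equality holds throughout.
One of these segments has support $[r',s+1]$ with $r'\ge r-1$.
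For this segment the three entries of $Z(\xi,y)$ are equal, and they are positive since $g_{s+1}>0$.
If $r'=r-1$, this contradicts (C) for the window $(r,1;s+1,0)$.
If $r'\ge r$, then $Z_0(\xi,\one)=Z_0(\xi,y)$ and $Z_\pm(\xi,\one)\ge Z_\pm(\xi,y)$,
which contradicts (\ref{strict}). The claim follows.

\medskip\noindent{\it Step 3. We have $\ell_k\ge0$ for all $k\le s$.}
First, $f_s$ and $g_s$ are positive.
Indeed, $f_i>0$ for some $i\le s$, and the columns $D_{s+1},D_{i+1}$ give $f_sg_{i+1}\ge f_ig_{s+1}>0$.
Also $g_j>0$ for some $j\le s$, and the columns $C_j,C_s$ give $f_jg_s\ge f_sg_j>0$.

Write $[i|j]=f_ig_j-f_jg_i$, which is nonnegative for $i<j$.
If $[s|s+1]=0$, then $f_s/g_s=f_{s+1}/g_{s+1}$, and (\ref{first}) gives $h_s/g_s\ge h_{s+1}/g_{s+1}$.
The TP$_2$ property gives the reverse inequality, so $C_{s+1}$ would be a multiple of $C_s$.
Hence $[s|s+1]>0$.
For $k<s$, replacing the row $h$ by the row $\ell$ yields
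$$0\le\det(C_k,C_s,C_{s+1})=\ell_k\,[s|s+1]-\ell_s\,[k|s+1]+\ell_{s+1}\,[k|s].$$
By (\ref{first}) it follows that $\ell_k\ge0$.

\medskip\noindent{\it Step 4. We have $f_k\le g_k$ for $r\le k\le s$.}
Suppose that $f_j>g_j$ for some $j\in[r,s]$,
and consider the log-concave sequence $x_k=t^{|k-j|}\one_{[r,s]}(k)$ with $0<t\le1$.
The sum $\sum_k(f_k-g_k)x_k$ is positive for small $t$, and by (\ref{norm}) it equals $-f_{r-1}\le0$ for $t=1$.
Hence $Z_-(x,\one)=Z_0(x,\one)>0$ for some $t$.
Step~3 then gives $Z_+(x,\one)\ge Z_0(x,\one)$, contrary to (\ref{strict}).

\medskip\noindent{\it Step 5. The contradiction.}
Let $r<k\le s$.
If $g_k>0$, then $f_kg_s\ge f_sg_k>0$, and $f_kh_k<g_k^2$ by (B). Using Step~4, we obtain
$$h_k-g_k<\frac{g_k}{f_k}(g_k-f_k)\le\frac{g_s}{f_s}(g_k-f_k).$$
If $g_k=0$, then $f_k=0$ by Step~4, and $h_k=0$ because $h_kg_s\le g_kh_s$.
Sum over $r<k\le s$, recalling that $g_s>0$. By (\ref{norm}) and Step~4,
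$$g_r=\sum_{k=r+1}^s(h_k-g_k)<\frac{g_s}{f_s}\sum_{k=r}^s(g_k-f_k)=\frac{g_sf_{r-1}}{f_s}.$$
Thus $g_rf_s<g_sf_{r-1}$.

Finally, the symmetry (\ref{s2}) takes $W$ to $(-s,1;-r,0)$, a window of the same type.
It preserves the TP$_3$ hypotheses, (\ref{norm}), (A), (B) and (C),
and these are all that we used after Step~1.
Applied to the transformed triple, the inequality just proved reads $g_sf_{r-1}<g_rf_s$.
This contradiction completes the proof.
\end{proof}

We arrive at the main result of the paper.

\begin{thm}\label{thm2}
Let $\{a(n,k)\}$ be a double TP$_3$ triangle.
\begin{enumerate}
\item[(i)] Fix $n\ge1$ and $c>0$.
The sequence (\ref{conv}) satisfies $z_{n-1}z_{n+1}\le cz_n^2$ for all log-concave $\{x_k\}$ and $\{y_k\}$
if and only if
$$\A(n-1;p)\A(n+1;p)\le c\,\A^2(n;p)\quad\text{for all }p>0.$$
\item[(ii)] The following are equivalent: the triangle is double PLC; it is PLC;
the sequence $\{\A(n;p)\}_{n\ge0}$ is log-concave for every $p>0$.
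\end{enumerate}
\end{thm}
\begin{proof}
(i)\quad
For necessity take $x_k=p^k$ and $y_k=1$.
For sufficiency, note that rows $n-1,n,n+1$ of $\{a^*(n,k)\}$ have $D_{n-j}$ as their $j$th column,
where $f,g,h$ are given by (\ref{rows}).
So Proposition~\ref{main} applies to the triple $f/c,g,h$.

(ii)\quad
Each condition implies the next. Assume the last one.
By (i), it remains to exclude internal zeros.
Let $I,J$ be the supports of $x,y$, and let $z_{n_1}z_{n_2}>0$ with $n_1<n<n_2$.
For $i=1,2$ choose $k_i\in I$ with $j_i=n_i-k_i\in J$ and $a(n_i,k_i)>0$. Put
$$L=\max(k_1,n-j_2),\qquad R=\min(k_2,n-j_1).$$
Since $k_1<n-j_1$ and $n-j_2<k_2$, both $L$ and $R$ lie in the interval $I\cap(n-J)$.
The row sums have no internal zeros, so $a(n,k)>0$ for some $k$.
Since $\{a(n,k)\}$ is TP$_2$, we have $a(n,k_1)>0$ if $k<k_1$, and $a(n,k_2)>0$ if $k>k_2$.
Since $\{a^*(n,k)\}$ is TP$_2$, we have $a(n,n-j_2)>0$ if $k<n-j_2$, and $a(n,n-j_1)>0$ if $k>n-j_1$.
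Therefore $a(n,L)>0$, or $a(n,R)>0$, or $L\le k\le R$. In each case $z_n>0$.
\end{proof}

\section{Applications}
\hspace*{\parindent}
In this section we use Theorem~\ref{thm2} to obtain sharp convolution inequalities
and double PLC triangles that are not LC-positive.

Write $u\preceq\alpha$ if $u_k=\alpha_kx_k$ for some log-concave sequence $x$,
and let $u*v$ denote the ordinary convolution.
We shall use the standard fact that the coefficients of a finite product $\prod_j(1+c_jt)$ with $c_j\ge0$
form a PF$_3$ sequence.
This follows from the Cauchy--Binet formula, and it extends to shifts, positive multiples and limits of such sequences.

\begin{thm}\label{thm-lig}
Let $\{\alpha_k\}_{k\ge0}$ and $\{\beta_k\}_{k\ge0}$ be PF$_3$ sequences, and fix $n\ge1$ and $c>0$.
Then $w=u*v$ satisfies $w_{n-1}w_{n+1}\le cw_n^2$ for all $u\preceq\alpha$ and $v\preceq\beta$
if and only if it does so for $u_k=\alpha_kp^k$ and $v=\beta$, for every $p>0$.
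\end{thm}
\begin{proof}
Put $a(n,k)=\alpha_k\beta_{n-k}$, so that $a^*(n,k)=\beta_k\alpha_{n-k}$.
Both matrices arise from TP$_3$ Toeplitz matrices by scaling columns.
Apply Theorem~\ref{thm2}~(i).
\end{proof}

\begin{rem}
Take $\alpha_k=\binom lk$ and $\beta_k=\binom mk$.
The test in Theorem~\ref{thm-lig} is then supplied by Newton's inequalities for $(1+pt)^l(1+t)^m$,
and we obtain $u*v\preceq\{\binom{l+m}n\}$. This is Liggett's theorem~\cite{Lig97}.
For $\alpha_k=\beta_k=1/k!$, Walkup's theorem~\cite{Wal76} follows from $e^{pt}e^t=e^{(1+p)t}$.
\end{rem}

For $0<\la<1$, say that a log-concave sequence $\{u_k\}_{k\in\mathbb{Z}}$ is
{\it strongly log-concave with constant $\la$}, or SLC($\la$), if $u_{k-1}u_{k+1}\le\la u_k^2$ for all $k$.
These are the $\la^{-1}$-factor log-concave sequences of McNamara and Sagan~\cite{MS10}.
They decay faster than any geometric sequence, so their convolutions converge.
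For functions on the real line, the convolution of strongly log-concave functions obeys
the Gaussian rule that variances add (see \cite{SW14}).
On the integers the answer is different.

\begin{thm}\label{thm-theta}
If $u$ is SLC($\la$) and $v$ is SLC($\mu$), then $u*v$ is SLC($c$), where
$$c=c(\la,\mu)=\frac14\prod_{j\ge1}
\frac{(1+\la^j\mu^{j-1})^2(1+\la^{j-1}\mu^j)^2}{(1+\la^j\mu^j)^4}.$$
This constant is best possible for all $\la,\mu\in(0,1)$.
It is attained at $n=1$ by $u_k=\la^{k(k-1)/2}$ and $v_k=\mu^{k(k-1)/2}$.
\end{thm}
\begin{proof}
Put $\alpha_k=\la^{k(k-1)/2}$, $\beta_k=\mu^{k(k-1)/2}$ and $Q=\la\mu=e^{-\omega}$.
Jacobi's triple product identity \cite{And76} states that
\begin{equation}\label{jacobi}
\vartheta(t):=\sum_{k\in\mathbb{Z}}Q^{k(k-1)/2}t^k=\prod_{j\ge1}(1-Q^j)(1+Q^{j-1}t)(1+Q^j/t).
\end{equation}
The sequence $w_n=\sum_k\alpha_kp^k\beta_{n-k}$ equals $\mu^{n(n-1)/2}\vartheta(p\mu^{1-n})$. Hence
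$$\frac{w_{n-1}w_{n+1}}{w_n^2}=R(t):=\frac{\mu\,\vartheta(\mu t)\vartheta(t/\mu)}{\vartheta^2(t)},
\qquad t=p\mu^{1-n}.$$
From $\vartheta(t)=t\vartheta(1/t)$ and (\ref{jacobi}) we get $R(1)=\vartheta^2(\mu)/\vartheta^2(1)=c$.
This proves the statement on equality.
Note also that $c<1$, since $\vartheta(e^x)$ is strictly convex in $x$,
$\vartheta(Q)=\vartheta(1)$ and $Q<\mu<1$.

We next show that $R(t)\le R(1)$ for $t>0$.
Write $t=e^{\omega(\sigma-1/2)}$ and $\mu=e^{-\omega\tau}$.
Poisson summation, followed by the triple product identity, gives
$$\vartheta(t)=e^{\omega\sigma^2/2}\sum_ke^{-\omega(k-\sigma)^2/2}
=Ke^{\omega\sigma^2/2}\prod_{j\ge1}(1+\kappa_j\cos2\pi\sigma),$$
where $K$ does not depend on $\sigma$ and $\kappa_j=1/\cosh(2\pi^2(2j-1)/\omega)\in(0,1)$.
With $\phi=2\pi\sigma$ and $\psi=2\pi\tau$, it follows that
\begin{equation}\label{product}
R(t)=e^{-\omega\tau(1-\tau)}\prod_{j\ge1}
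\frac{(1+\kappa_j\cos(\phi-\psi))(1+\kappa_j\cos(\phi+\psi))}{(1+\kappa_j\cos\phi)^2}.
\end{equation}
In terms of $X=1/(1+\kappa_j\cos\phi)$ and $b=1-\cos\psi$, the $j$th factor is
$$1-2bX+b(2-2\kappa_j^2+\kappa_j^2b)X^2.$$
This is convex in $X$, so its maximum is one of the values
$(1\pm\kappa_j\cos\psi)^2/(1\pm\kappa_j)^2$ taken at $\cos\phi=\pm1$.
The first is at most $1$ and the second is at least $1$.
Every factor is therefore largest at $\phi=\pi$, which corresponds to $t=1$.

Call a pair of sequences $(\gamma,\gamma')$ {\it good} if the convolution of
$\{\gamma_kp^k\}$ and $\{\gamma'_k(p')^k\}$ is SLC($c$) for all $p,p'>0$.
Only the ratio $p/p'$ matters, so we have shown that $(\alpha,\beta)$ is good.
To apply Theorem~\ref{thm-lig} we pass to finite sequences.
By the $q$-binomial theorem \cite{And76},
$$\prod_{j=1}^N(1+\la^{j-1}t)(1+\la^j/t)=\sum_{k=-N}^N\alpha^{(N)}_kt^k,
\qquad \alpha^{(N)}_k=\genfrac{[}{]}{0pt}{}{2N}{N+k}_{\la}\alpha_k.$$
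Thus $\alpha^{(N)}$ is PF$_3$.
So is $\alpha$, because $\alpha^{(N)}$ tends to a positive multiple of $\alpha$.
For $|k|<N$ we have
\begin{equation}\label{approx}
\frac{\alpha^{(N)}_{k-1}\alpha^{(N)}_{k+1}}{(\alpha^{(N)}_k)^2}
=\la\,\frac{(1-\la^{N-k})(1-\la^{N+k})}{(1-\la^{N-k+1})(1-\la^{N+k+1})},
\end{equation}
which is less than $\la$ and tends to $\la$ as $N\to\infty$.
In particular $\alpha^{(N)}\preceq\alpha$.
Define $\beta^{(N)}$ in the same way from $\mu$.

Fix $n$, and apply Lemma~\ref{signs} to the columns
$\beta_k(\alpha_{n-1-k}/c,\alpha_{n-k},\alpha_{n+1-k})^T$ with $x_k=p^k\beta^{(N)}_k/\beta_k$.
This shows that $(\alpha,\beta^{(N)})$ is good.
Apply it again to the columns
$\alpha_k(\beta^{(N)}_{n-1-k}/c,\beta^{(N)}_{n-k},\beta^{(N)}_{n+1-k})^T$ with $x_k=p^k\alpha^{(N)}_k/\alpha_k$.
This shows that $(\alpha^{(N)},\beta^{(N)})$ is good.
By Theorem~\ref{thm-lig}, after a shift of indices,
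$u*v$ is SLC($c$) whenever $u\preceq\alpha^{(N)}$ and $v\preceq\beta^{(N)}$.

Finally, let $u$ and $v$ be as in the theorem.
The sequence $u^{[L]}_k=u_ke^{-k^2/L}\one_{[-L,L]}(k)$ has finite support and is SLC($\la e^{-2/L}$).
By (\ref{approx}), $u^{[L]}\preceq\alpha^{(N)}$ for large $N$, and likewise $v^{[L]}\preceq\beta^{(N)}$.
Hence $u^{[L]}*v^{[L]}$ is SLC($c$).
Letting $L\to\infty$ and using monotone convergence, we obtain the result.
\end{proof}

\begin{rem}
For $\la=e^{-1/A}$ and $\mu=e^{-1/B}$, addition of variances would predict the constant $e^{-1/(A+B)}$.
This is the factor in front of the product in (\ref{product}),
and at $t=1$ every factor of that product exceeds $1$.
So the continuous rule fails on $\mathbb{Z}$ for all $\la$ and $\mu$.
\end{rem}

Our last application classifies a one-parameter family containing Example~\ref{ex-nar}.
Write $(\nu)_k=\nu(\nu+1)\cdots(\nu+k-1)$.

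\begin{thm}\label{thm-geg}
For $\nu>0$, let $\alpha_k=1/(k!\,(\nu)_k)$ and $a(n,k)=\alpha_k\alpha_{n-k}/(\alpha*\alpha)_n$.
This triangle is double PLC if $\nu\ge3/2$, and it is not PLC if $\nu<3/2$.
It is not LC-positive for any $\nu$.
\end{thm}
\begin{proof}
We have $\sum_k\alpha_kt^k=\prod_m(1+4t/j_m^2)$,
where the $j_m$ are the positive zeros of the Bessel function $J_{\nu-1}$ \cite[Chapter XV]{Wat44}.
Hence $\alpha$ is PF$_3$ and the triangle is double TP$_3$.

By the explicit formula \cite[(4.3.2)]{Sze75}, the polynomial
$$\pi_n(x)=\sum_{k=0}^na(n,k)(x-1)^k(x+1)^{n-k}$$
is the monic multiple of the Jacobi polynomial $P_n^{(\nu-1,\nu-1)}(x)$.
So $\pi_{n+1}=x\pi_n-b_n\pi_{n-1}$ \cite[(4.5.1)]{Sze75}, where $b_1=1/(2\nu+1)$ and
$$b_n=\frac14-\frac{(2\nu-1)(2\nu-3)}{4(2n+2\nu-1)(2n+2\nu-3)},\quad n\ge2.$$
Put $T_n=\pi_n^2-\pi_{n-1}\pi_{n+1}$. For $p=(x-1)/(x+1)$ we have
$$T_n(x)=(x+1)^{2n}\left[\A^2(n;p)-\A(n-1;p)\A(n+1;p)\right].$$
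The recurrence gives the familiar relations
$$T_1=b_1,\qquad T_n=(b_n-b_{n-1})\pi_{n-1}^2+b_{n-1}T_{n-1}\quad(n\ge2).$$
Note that $b_2-b_1=(2\nu-3)/((2\nu+1)(2\nu+3))$.

If $\nu\ge3/2$, then $\{b_n\}$ is positive and nondecreasing, so $T_n\ge0$ on the real line.
Hence $\{\A(n;p)\}$ is log-concave for positive $p\ne1$, and it is constant for $p=1$.
The triangle is double PLC by Theorem~\ref{thm2}.
If $\nu<3/2$, then $T_2=(b_2-b_1)x^2+b_1^2$ is negative for large $x$, and the triangle is not PLC.
In all cases $\A^2(1;p)-\A(0;p)\A(2;p)=b_1(1-p)^2/4$ has a negative coefficient.
\end{proof}

The values $\nu=2$ and $\nu=3/2$ give the following.
In the second case the row sums $2^{2n+1}$ are geometric, so no normalization is needed.

\begin{cor}
For log-concave $\{x_k\}$ and $\{y_k\}$, both sequences
$$\binom{2n+2}{n}^{-1}\sum_{k=0}^n\binom{n+1}k\binom{n+1}{k+1}x_ky_{n-k}
\qquad\text{and}\qquad
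\sum_{k=0}^n\binom{2n+2}{2k+1}x_ky_{n-k}$$
are log-concave in $n$.
\end{cor}

By contrast, the value $\nu=1$ shows that the triangle $\binom nk^2/\binom{2n}n$ is not PLC.

\section{Concluding remarks}
\hspace*{\parindent}
For arbitrary triangles, the PLC and double PLC properties are decided by the tests of Theorem~\ref{thm1},
and every window in those lists is needed.
When the entries are rational, each window can be checked exactly by Sturm's theorem.
For double TP$_3$ triangles the row polynomials alone decide the question,
and they also give the best constants.

We have not settled the analogue of Theorem~\ref{thm-lig} for three or more factors.
Suppose that $u^{(i)}\preceq\alpha^{(i)}$ for $1\le i\le m$, where each $\alpha^{(i)}$ is PF$_3$,
and let $w=u^{(1)}*\cdots*u^{(m)}$.
Is the supremum of $w_{n-1}w_{n+1}/w_n^2$ unchanged if one allows only $u^{(i)}_k=\alpha^{(i)}_kp_i^k$?
The proof of Proposition~\ref{main} does not apply as it stands,
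because the convolution of the other $m-1$ truncated factors need not be PF$_3$.

\end{document}
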